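# Ellipsoid packings of tori and hyperkähler manifolds without blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entov and Verbitsky proved that volume is the only obstruction to symplectic packing by ellipsoids for Kähler tori, for hyperkähler manifolds of maximal holonomy, and for all limits of Campana simple Kähler manifolds. We give a short proof of the full theorem that takes place on the manifold itself. Its analytic inputs are Yau's theorem and Siu's theorem on Lelong numbers. It uses no blow-ups, orbifolds, resolution of singularities or Diophantine approximation, and it does not use the Demailly–Păun theorem.

## 1. Introduction

Throughout, $M$ is a closed connected manifold of real dimension $2n$, and symplectic volume means $\int\omega^n$. For $a\in(0,\infty)^n$ let
$$E(a)=\Big\{w\in\mathbb C^n:\ \sum_j \pi|w_j|^2/a_j<1\Big\},$$
with the standard form $\omega_{\rm st}$. A *closed ellipsoid* is the closure of some $E(a)$, up to translation. Finitely many closed ellipsoids *pack* $(M,\omega)$ if they have open neighbourhoods that embed symplectically in $(M,\omega)$ with disjoint images.

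A point of a complex manifold $(M,J)$ is *generic* if it lies on no irreducible closed analytic subvariety of dimension strictly between $0$ and $n$. A complex structure of Kähler type is *Campana simple* if almost every point is generic.

**Theorem A** (Entov–Verbitsky [EV18]). *Let $(M,I,\omega)$ be a Kähler manifold. Suppose there is a smooth family of complex structures $J_t$, parametrized by a ball, with $J_0=I$ and with $J_t$ Campana simple for a sequence of parameters $t\to0$. Then any finitely many closed ellipsoids of total volume less than $\int_M\omega^n$ pack $(M,\omega)$.*

*In particular, this holds for a torus with a Kähler form, and for a hyperkähler manifold of maximal holonomy with a hyperkähler form.*

### Previous work

The case of balls was proved in [EV16], following [LMS]. It combines the McDuff–Polterovich correspondence between packings and blow-ups [MP] with the Demailly–Păun description of the Kähler cone [DP]. In dimension four, Schlenk [Sch] deduced the case of ellipsoids from that of balls, using McDuff's method [McD].

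The only complete proof of Theorem A in all dimensions that I know of is the one in [EV18]. It has five steps.

1. Approximate the weights of the ellipsoids by pairwise coprime integers.
2. Pass to a weighted blow-up, using an orbifold version of [MP].
3. Construct a Kähler resolution of this orbifold, using Hironaka's theorem.
4. Apply [DP] on the resolution.
5. Return to the orbifold by Miyaoka's extension theorem.

Step 2 has since been reworked. Luef and Wang [LW, Theorem A] obtain an embedded ellipsoid from a quasi-plurisubharmonic function that equals a weighted logarithmic pole near a point. They also study such poles on tori without subvarieties, drawing on Demailly's mass concentration. Evans [Ev] gives a toric proof of step 2 for projective varieties, and reports a detailed proof in Gudiev's thesis. These embedding criteria take a lower bound on a weighted Seshadri constant as their input.

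### What is new

The contribution is a proof that replaces all five steps. We prove the following statement directly, and Theorem A follows from it in a few lines. Recall that a 2-form $\sigma$ *tames* $J$ if $\sigma(v,Jv)>0$ for all $v\ne0$.

**Theorem B.** *Let $(M,J,\theta)$ be a Kähler manifold with $k$ distinct generic points. Let $\omega$ be a closed 2-form such that $\omega-\theta$ tames $J$. Then any $k$ closed ellipsoids of total volume less than $\int_M\theta^n$ pack $(M,\omega)$.*

The simplification is that we need neither a Kähler class on a blow-up nor a potential with exact isolated poles. It suffices to have, for large $L$, a smooth potential that is roughly at most $-L$ very near each point and roughly at least $-\varepsilon L$ on a fixed sphere around it. Taking a maximum then inserts the ellipsoid. The upper bound comes from Yau's theorem and the maximum principle. The lower bound comes from Siu's theorem and an elementary smoothing at scale $e^{-KL}$.

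The theorems of Yau and Siu are both already used in the proof of [DP]. That proof also needs resolution of singularities and Demailly's approximation by currents with analytic singularities [D92], which we avoid. We do not use the packing theorem for balls, or any result proved in [EV18].

Several ideas are borrowed. Lemma 1 uses Guillemin's toric metric [Gu]. Lemma 2 is Demailly's mass concentration [D93]. Lemma 3 is a weak substitute for [D92], proved by a quantitative variant of the gluing argument of Błocki and Kołodziej [BK]. Inserting a toric model by a regularized maximum follows Witt Nyström [WN]; see also [Tr, LW]. Passing to a nearby tamed complex structure is the idea of [EV16].

## 2. Standard tools

Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that $\omega_{\rm st}=dd^c(\pi|w|^2)$. We abbreviate plurisubharmonic to psh. Let $\theta$ be a Kähler form on $M$. A function $\varphi\not\equiv-\infty$ is *$\theta$-psh* if $\varphi+\rho$ is psh whenever $\theta=dd^c\rho$ locally.

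We use three textbook facts about such functions.

**Compactness** [GZ, Ch. 8]. The $\theta$-psh functions with $\max_M\varphi=0$ form a compact subset of $L^1(M)$.

**Three circles** [D, Ch. I §5 and Ch. III]. If $u$ is psh on a domain in $\mathbb C^n$, then $\sup_{|\zeta-z|\le e^t}u(\zeta)$ is finite and continuous where defined. It is psh in $z$, and convex and nondecreasing in $t$. Its limiting slope as $t\to-\infty$ is the *Lelong number* $\nu(u,z)$. This number does not depend on the coordinates, and we put $\nu(\varphi,z)=\nu(\varphi+\rho,z)$.

**Regularized maximum** (Richberg's gluing; [D, I.5.18–5.19]). Let $\gamma$ be a Kähler form and $\{U_\alpha\}$ a finite open cover of $M$. Let $u_\alpha$ be smooth near $\overline U_\alpha$, with $dd^cu_\alpha\ge-\gamma$ on $U_\alpha$. Suppose that each $x\in\partial U_\alpha$ lies in some $U_\beta$ with $u_\beta(x)>u_\alpha(x)$. Then there is a smooth function $u$ on $M$ with
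$$dd^cu\ge-\gamma,\qquad 0\le u(x)-\max_{U_\alpha\ni x}u_\alpha(x)\le1 .$$
Moreover, $u=u_\alpha$ wherever $u_\alpha$ exceeds all other entries of this maximum by at least $2$.

We also use four classical theorems.

**Yau** [Y]. If $\mu$ is a smooth positive volume form with $\int_M\mu=\int_M\theta^n$, there is a smooth $\varphi$ with $\theta+dd^c\varphi>0$ and $(\theta+dd^c\varphi)^n=\mu$.

**Siu** [Siu]. If $\varphi$ is $\theta$-psh and $c>0$, then $\{x:\nu(\varphi,x)\ge c\}$ is a closed analytic subset of $M$. It is a proper subset, since $\varphi=-\infty$ on it.

**Moser** [Mo]. Symplectic forms on $M$ joined by a smooth path of cohomologous symplectic forms are symplectomorphic. By linear interpolation, this applies to any two cohomologous closed forms taming the same $J$.

**Kodaira–Spencer** [KS, Theorem 15]. In a smooth family of complex structures $J_t$ on $M$, every Kähler form for $J_0$ extends to a smooth family of Kähler forms for $J_t$, for small $t$.

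Below, $L$ is a large real parameter. The constants $C$ and the bounds $O(1)$ are independent of $L$ and of the point.

## 3. Three lemmas

### The model

For $a\in(0,\infty)^n$ put
$$g(z)=\max_j\, a_j\log|z_j|^2 .$$

**Lemma 1.** *There is a smooth strictly psh function $h$ on $\mathbb C^n$ such that $h=\max(g,0)+O(1)$ and $(\mathbb C^n,dd^ch)$ is symplectomorphic to $E(a)$.*

*Proof.* Let $s=s(z)\in(0,1]$ be the unique solution of
$$s+\sum_j\frac{\pi}{a_j}|z_j|^2s^{1/a_j}=1. \tag{1}$$
It is smooth in $z$ by the implicit function theorem. Define $W:\mathbb C^n\to E(a)$ by $w_j=s^{1/(2a_j)}z_j$. This is a diffeomorphism, because the formula $s=1-\sum\pi|w_j|^2/a_j$ recovers $z$ from $w$. Put
$$p_j=\pi|w_j|^2,\qquad h=s-\log s+\sum_jp_j .$$

On $(\mathbb C^*)^n$ let $\xi_j=\log|z_j|^2$. Then $d\xi_j=dp_j/p_j-ds/(a_js)$, so
$$\sum_jp_j\,d\xi_j=\sum_jdp_j-(1-s)\frac{ds}{s}=dh .$$
Thus $h$ is a function of $\xi$ with $\partial h/\partial\xi_j=p_j$, and therefore
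$$dd^ch=\frac1{2\pi}\sum_jdp_j\wedge d\arg z_j=W^*\omega_{\rm st}.$$
By continuity, $dd^ch=W^*\omega_{\rm st}$ on all of $\mathbb C^n$. This $(1,1)$-form is nondegenerate everywhere and positive at $0$, so it is positive everywhere.

The largest of the $n+1$ terms in (1) lies in $[\frac1{n+1},1]$. Hence $s\cdot\max(1,|z_1|^{2a_1},\dots,|z_n|^{2a_n})$ lies between two positive constants. This says that $-\log s=\max(g,0)+O(1)$. The other terms of $h$ are bounded. ∎

We shrink the model by setting
$$D_Lz=\big(e^{L/(2a_1)}z_1,\dots,e^{L/(2a_n)}z_n\big),\qquad h_L=h\circ D_L-L .$$
Since $g\circ D_L=g+L$, Lemma 1 gives
$$h_L=\max(g,-L)+O(1),\qquad \int_{\mathbb C^n}(dd^ch_L)^n=\operatorname{Vol}E(a). \tag{2}$$
For several vectors $a^1,\dots,a^k$ we write $g_i$, $h_i$, $D_{i,L}$ and $h_{i,L}$.

### Creating poles

Let $(M,J,\theta)$ be Kähler and let $x_1,\dots,x_k$ be distinct points. Choose holomorphic charts centred at these points that contain disjoint closed unit balls $\overline B_i$. Write $\theta=dd^c\rho_i$ near $\overline B_i$. We view $g_i$ and $h_{i,L}$ as functions on the $i$-th chart.

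**Lemma 2.** *If $\sum_i\operatorname{Vol}E(a^i)<\int_M\theta^n$, there is a $\theta$-psh function $\varphi$ with $\varphi\le g_i+C$ on each $B_i$.*

*Proof.* Take cutoff functions $0\le\chi_i\le1$, compactly supported in the charts, with $\chi_i=1$ on $B_i$. By (2) and the hypothesis, there is a constant $c_L>0$ for which the volume form
$$\mu_L=\sum_i\chi_i\,(dd^ch_{i,L})^n+c_L\theta^n$$
has integral $\int_M\theta^n$. Yau's theorem gives a smooth $\theta$-psh function $\varphi_L$ with $(\theta+dd^c\varphi_L)^n=\mu_L$ and $\max\varphi_L=0$.

The function $\varphi_L+\rho_i-h_{i,L}$ has no local maximum in $B_i$. At such a point we would have $0\le\theta+dd^c\varphi_L\le dd^ch_{i,L}$. This would give $\mu_L\le(dd^ch_{i,L})^n$, contradicting $c_L>0$.

Its maximum over $\overline B_i$ is therefore attained on $\partial B_i$, where it is at most $C$ by (2). Hence
$$\varphi_L\le\max(g_i,-L)+C\quad\text{on }B_i .$$
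By compactness, $\varphi_L$ converges to a $\theta$-psh function $\varphi$ in $L^1$ and almost everywhere along some sequence $L\to\infty$. Then $\varphi+\rho_i\le g_i+\rho_i+C$ almost everywhere on $B_i$. Both sides are psh, so the inequality holds everywhere. ∎

### Smoothing

**Lemma 3.** *Let $\varphi$ be $\theta$-psh and let $\varepsilon>0$. For each sufficiently large constant $K$ there are a proper closed analytic subset $Z\subset M$ and smooth functions $\psi_L$ on $M$, defined for all large $L$, such that:*

*(a) $dd^c\psi_L\ge-(1+\varepsilon)\theta$;*

*(b) $\psi_L(x)\le\max\big(-L,\ \sup\{\varphi(y):\operatorname{dist}(x,y)\le Ce^{-KL}\}\big)+C$;*

*(c) $\psi_L\ge-\varepsilon L-C_S$ on each compact set $S\subset M\setminus Z$, with $C_S$ independent of $L$.*

*Proof.* Choose finitely many holomorphic charts $z^\alpha$ onto the ball of radius $5$, such that the sets $\{|z^\alpha|<1\}$ cover $M$. Write $\theta=dd^c\rho_\alpha$ in each chart, and put $U_\alpha=\{|z^\alpha|<2\}$.

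For $|z^\alpha(x)|<3$ and $t\le0$, let $B_\alpha(x,t)$ be the closed coordinate ball of radius $e^t$ about $x$. Define
$$m_\alpha(x,t)=\sup_{B_\alpha(x,t)}(\varphi+\rho_\alpha)-\rho_\alpha(x)=\sup_{B_\alpha(x,t)}\varphi+O(e^t), \tag{3}$$
and put $f_\alpha=\max(m_\alpha,-L)$. Both functions are continuous, $\theta$-psh in $x$, and convex in $t$. Also $-L\le f_\alpha\le C$.

*Comparing charts.* There is a constant $A>0$, depending only on the charts, such that $B_\alpha(x,t)\subset B_\beta(x,t+A)$ for all $x\in\overline U_\alpha\cap\overline U_\beta$ and all sufficiently negative $t$. By (3),
$$f_\alpha(x,t)\le f_\beta(x,t+A)+Ce^t .$$
Take $t=-KL$. Convexity on the interval $[-KL,0]$ gives
$$f_\beta(x,-KL+A)-f_\beta(x,-KL)\le A\,\frac{C+L}{KL}.$$
Thus $f_\alpha(\cdot,-KL)\le f_\beta(\cdot,-KL)+A/K+o(1)$ as $L\to\infty$, uniformly on $\overline U_\alpha\cap\overline U_\beta$.

Mollify the continuous psh function $f_\alpha(\cdot,-KL)+\rho_\alpha$ and subtract $\rho_\alpha$. This gives a smooth $\theta$-psh function $F_\alpha$ near $\overline U_\alpha$ that is within $1/L$ of $f_\alpha(\cdot,-KL)$. For large $L$,
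$$|F_\alpha-F_\beta|<2A/K\quad\text{on }\overline U_\alpha\cap\overline U_\beta .$$

*Gluing.* Put $u_\alpha=F_\alpha-\frac AK|z^\alpha|^2$. If $K$ is large enough, depending only on the charts, $\theta$ and $\varepsilon$, then $dd^cu_\alpha\ge-(1+\varepsilon)\theta$ on $U_\alpha$. For $x\in\partial U_\alpha$, choose $\beta$ with $|z^\beta(x)|<1$. Then
$$u_\alpha(x)=F_\alpha(x)-4A/K<F_\beta(x)-2A/K<u_\beta(x).$$
So the regularized maximum $\psi_L$ of the $u_\alpha$ is defined and satisfies (a). On each $U_\alpha$,
$$\psi_L=\max\big(m_\alpha(\cdot,-KL),-L\big)+O(1). \tag{4}$$
Together with (3), this gives (b).

*The lower bound.* Let $Z=\{x:\nu(\varphi,x)\ge\varepsilon/K\}$. By Siu's theorem it is a proper closed analytic subset. If $x\in U_\alpha\setminus Z$, there is $t_0\le-1$ with
$$m_\alpha(x,t_0+1)-m_\alpha(x,t_0)<\varepsilon/K .$$
By continuity, the same inequality holds at all $y$ in a compact neighbourhood of $x$. For these $y$ and large $L$, convexity gives
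$$m_\alpha(y,-KL)\ge m_\alpha(y,t_0)-\frac\varepsilon K(t_0+KL)\ge-\varepsilon L-C .$$
Covering $S$ by finitely many such neighbourhoods and using (4) proves (c). ∎

## 4. Proof of Theorem B

**Choices.** Let $\mathcal E_1,\dots,\mathcal E_k$ be the closed ellipsoids. Choose $\varepsilon\in(0,\frac13)$ so small that $\omega-(1+\varepsilon)\theta$ tames $J$ and, with $\lambda=1-3\varepsilon$,
$$\sum_i\operatorname{Vol}\mathcal E_i<\lambda^n\int_M\theta^n .$$
After centring the ellipsoids, we can then choose vectors $a^i$ with
$$\mathcal E_i\subset E(\lambda a^i),\qquad \sum_i\operatorname{Vol}E(a^i)<\int_M\theta^n .$$
By Lemma 1, $E(\lambda a^i)$ is symplectomorphic to $(\mathbb C^n,\lambda\,dd^ch_i)$. So for a large open ball $Q\subset\mathbb C^n$ about $0$, a neighbourhood of each $\mathcal E_i$ embeds in $(Q,\lambda\,dd^ch_i)$. It suffices to embed these $k$ symplectic manifolds disjointly in $(M,\omega)$.

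Apply Lemma 2 at the generic points $x_1,\dots,x_k$. Apply Lemma 3 to the resulting $\varphi$, taking $K\ge1/(2a^i_j)$ for all $i,j$. Since $x_i$ is generic, it lies on no positive-dimensional component of $Z$. Hence there is a concentric ball $B_i'\subset B_i$, independent of $L$, whose boundary misses $Z$. This is the only use of genericity.

**Two bounds.** By Lemma 3(c),
$$\psi_L\ge-\varepsilon L-C\quad\text{on }\partial B_i'. \tag{5}$$
Let $N_i=D_{i,L}^{-1}(2Q)$, which lies in $B_i'$ for large $L$. On $N_i$ we have $|z_j|\le Ce^{-L/(2a^i_j)}$ for all $j$. By the choice of $K$, bounds of the same form hold within distance $Ce^{-KL}$ of $N_i$. At all such points $\varphi\le g_i+O(1)\le-L+O(1)$. By Lemma 3(b),
$$\psi_L\le-L+C\quad\text{on }N_i. \tag{6}$$

**Inserting the models.** Consider the smooth psh functions
$$v_i=\lambda h_{i,L}-2\varepsilon L .$$
By (2), (5) and (6), for large $L$ we have
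$$v_i\le-2\varepsilon L+C<\psi_L\quad\text{on }\partial B_i',$$
$$v_i\ge-(1-\varepsilon)L-C>\psi_L+2\quad\text{on }N_i .$$
Take the regularized maximum of $\psi_L$ on $M$ and the $v_i$ on $B_i'$. It is a smooth function $\Psi$ with $dd^c\Psi\ge-(1+\varepsilon)\theta$ and with $\Psi=v_i$ on $N_i$. By the choice of $\varepsilon$, the form $\omega+dd^c\Psi$ tames $J$.

**Conclusion.** Write $\omega=d\eta_i$ on $B_i$. Fix a smooth function $\chi$, compactly supported in $2Q$, with $\chi=1$ on $Q$. Put
$$\omega'=\omega+dd^c\Psi-\sum_id\big((\chi\circ D_{i,L})\,\eta_i\big).$$
This closed form is cohomologous to $\omega$. Outside the sets $N_i$ it equals $\omega+dd^c\Psi$, so it tames $J$ there. On $N_i$, in the holomorphic coordinates $D_{i,L}z\in2Q$, it equals
$$\lambda\,dd^ch_i+d\big((1-\chi)\,(D_{i,L}^{-1})^*\eta_i\big). \tag{7}$$
The first term is independent of $L$ and positive on $\overline{2Q}$. The second tends to $0$ uniformly as $L\to\infty$, because the linear maps $D_{i,L}^{-1}$ tend to $0$. So for large $L$ the form $\omega'$ tames $J$ on all of $M$.

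The second term of (7) vanishes on $Q$. Thus $(M,\omega')$ contains disjoint copies of the $(Q,\lambda\,dd^ch_i)$. Since $\omega$ also tames $J$, Moser's theorem shows that $(M,\omega')$ is symplectomorphic to $(M,\omega)$. ∎

## 5. Proof of Theorem A

Let $V<\int_M\omega^n$ be the total volume of the ellipsoids, and choose $c\in(0,1)$ with $V<c^n\int_M\omega^n$. By Kodaira–Spencer, there are $J_t$-Kähler forms $\kappa_t$ that converge to $\omega$ as $t\to0$. Then $\omega-c\kappa_t\to(1-c)\omega$, which tames $I$. So for all small $t$, the form $\omega-c\kappa_t$ tames $J_t$, and $V<\int_M(c\kappa_t)^n$.

Choose such a $t$ for which $J_t$ is Campana simple. Then $(M,J_t)$ has infinitely many generic points, and Theorem B applies with $J=J_t$ and $\theta=c\kappa_t$.

It remains to check that tori and hyperkähler manifolds satisfy the hypothesis. As in the original proof, this is a known fact about their subvarieties [EV16, Theorem 4.5]. Every complex structure of Kähler type on $T^{2n}$ is a limit of Campana simple structures in a smooth family. The same holds for every complex structure belonging to a hyperkähler structure of maximal holonomy on a closed manifold. (For $n=1$, every point is already generic.) ∎
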